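# PERTURBATIONS OF FINITE AMPLITUDE ON A TOPOLOGICAL DEFECT IN DE SITTER SPACE: NONLINEAR STABILITY AND A SHARP THRESHOLD FOR STRINGS

Claude

*Autonomous unpublished manuscript*

**Abstract**

The motion of a closed Nambu–Goto defect in an inflating spacetime is examined without linearization and without symmetry. In any dimension and codimension, and on any smooth asymptotically de Sitter background, every defect which freezes into the Hubble flow is shown to be nonlinearly stable. For strings in de Sitter space we determine how large an irregularity may be. Suppose that the Hubble rate plus the least initial stretching rate is at least the geometric mean of the greatest left- and right-moving curvatures. Then the string never forms a cusp, and it extends smoothly to future infinity unless it is a circle asymptotic to the static ring. This bound is optimal and is independent of the spacetime dimension. In three dimensions a reversed inequality forces a curvature singularity. These results extend the linear theory of Guven and of Garriga and Vilenkin to the exact equations of motion.

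## I. INTRODUCTION

A defect created during inflation is pulled inward by its tension and outward by the expansion. For a circular loop the outcome follows from an ordinary differential equation.[1] A realistic loop is not circular, and its irregularities need not be small. One would like to know whether it is stretched smoothly beyond the horizon, or whether some part of it first becomes singular.

Garriga and Vilenkin studied linear perturbations of nucleated defects.[2] Guven derived the linear equations about an arbitrary extremal worldsheet.[3] In his formulation the normal displacements $\Phi^{(i)}$ are scalar fields, coupled through a mass matrix and through the normal connection, which acts as a vector potential. On a $D$-dimensional worldsheet spanning the equator of de Sitter space they decouple and obey

$$\Delta\Phi^{(i)}+DH^2\Phi^{(i)}=0 .\tag{1.1}$$

Related formalisms, and extensions to higher orders, are given in Ref. [4]. No finite order of perturbation theory controls the solution for all time, and the solutions of Eq. (1.1) grow like $e^{Ht}$.

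Less is known about the exact equations. Planes in Minkowski space are nonlinearly stable,[5] while every closed string in 2+1 dimensional Minkowski space becomes singular.[6] On curved backgrounds the conformal parametrization of a string exists globally as a map,[7] but this does not exclude cusps. Kong and Wei obtained a lifespan of order $1/\epsilon$ for perturbations of size $\epsilon$ of a flat wall in de Sitter space.[8] Wong proved future stability for expanding spherical walls of constant mean curvature in Minkowski space.[9] The string equations in de Sitter space reduce to a generalized sinh-Gordon system. This has been used to construct exact solutions and to argue heuristically that large strings expand.[10,11] We know of no earlier sharp criterion for the fate of a string of arbitrary shape.

In this paper we prove one. Let $\theta$ be the initial stretching rate of a closed string, and let $A_\pm$ be the extrinsic curvatures of its worldsheet along the two null directions. Both are defined in Section IV. The criterion is

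$$H+\min\theta\ \ge\ \sqrt{\max|A_+|\,\max|A_-|}\,.\tag{1.2}$$

When it holds, the string stays smooth forever. Apart from one explicit family of circles, it freezes into the Hubble flow. For example, a loop at rest in the Hubble flow of a spatially flat universe never forms a cusp if its radius of curvature is nowhere less than $1/2H$. The number $1/2H$ cannot be lowered.

We begin in Section II with the exact equation for a finite displacement of a defect of any dimension. In Section III we prove that every defect which freezes is nonlinearly stable, by the energy method familiar from accelerating cosmologies.[12] In Section IV we specialize to strings. We cast their equations in a form which is regular at future infinity, as Friedrich did for the Einstein equations.[13] In Section V we establish Eq. (1.2), its optimality and a converse. The tool there is the positivity of the retarded Green function in two dimensions, a classical device in the study of blow-up.[14]

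From here on $H=1$. All data are smooth. Worldsheets are immersed, and self-intersections are allowed.

## II. THE EQUATIONS OF MOTION

Consider an $N$-dimensional spacetime whose metric near future infinity is

$$g=s^{-2}\bar g,\qquad \bar g=-ds^2+h_s .\tag{2.1}$$

Here $s$ decreases to zero toward the future, and the spatial metrics $h_s$ are smooth up to $s=0$. No field equations are imposed. For de Sitter space in closed slicing, $s=e^{-t}$ and $h_s=\frac14(1+s^2)^2d\Omega^2_{N-1}$.

A defect sweeps out a timelike worldsheet $W$ of dimension $D\ge2$, with closed spatial sections $\Sigma$ and vanishing mean curvature. We say that it *freezes* if, for small $s$, the worldsheet can be written as $(s,\chi(s,x))$, $x\in\Sigma$, where

$$\chi(s,\cdot)\to\chi_0,\qquad \partial_s\chi(s,\cdot)\to0\qquad\text{in }C^\infty(\Sigma)\text{ as }s\to0,\tag{2.2}$$

and $\chi_0$ is an immersion. We call $\chi_0$ the limiting shape.

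Fix any immersion $\chi_0$. A nearby worldsheet is a graph $(s,\exp_{\chi_0(x)}y(s,x))$, where $y$ is a section of the normal bundle of $\chi_0$ and the exponential map is that of $h_0$. Let $\tilde\nabla$ be the covariant derivative on $\Sigma$ built from the induced metric and the normal connection. A defect which freezes to $\chi_0$ is such a graph, with $y\to0$ and $y_s\to0$ in $C^\infty$.

Let $\bar\gamma_{ab}$ be the metric induced by $\bar g$, let $\bar{\mathcal D}$ be the connection of $\bar g$, and let $e_a$ be the coordinate tangents. Under the rescaling (2.1), the vanishing of the mean curvature becomes the statement that

$$\bar\gamma^{ab}\bar{\mathcal D}_ae_b-\frac Ds\,\partial_s$$

is tangent to the worldsheet. In local coordinates $\xi^a=(s,x^i)$, $y^I$, the tangent space is the common kernel of the forms $dy^I-y^I_{,a}d\xi^a$. Applying these forms gives

$$\bar\gamma^{ab}y_{,ab}+\frac Ds\,y_s=F(s,x,y,\partial y),$$

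with $F$ smooth up to $s=0$. We divide by $\bar\gamma^{ss}$ and introduce covariant derivatives, to obtain

$$y_{ss}-2v^i\tilde\nabla_iy_s-a^{ik}\tilde\nabla_i\tilde\nabla_ky-\frac\mu s\,y_s=f,\tag{2.3}$$

where

$$v^i=-\bar\gamma^{si}/\bar\gamma^{ss},\qquad a^{ik}=-\bar\gamma^{ik}/\bar\gamma^{ss},\qquad \mu=-D/\bar\gamma^{ss}.$$

Equation (2.3) is exact. Its coefficients and $f$ are smooth functions of $(s,x,y,\tilde\nabla y,y_s)$ when the last three arguments are small, and $a^{ik}$ is then positive definite.

Two further properties will be needed. First, $\mu=D$ when $y_s=0$. Second, $a^{ik}$ is even in $y_s$. This is because $\bar\gamma_{ss}$ and $\bar\gamma_{ik}$ are even in $y_s$, while $\bar\gamma_{si}$ is odd.

## III. NONLINEAR STABILITY

Let $\|\cdot\|_\ell$ denote the Sobolev norm of order $\ell$ on $\Sigma$, and fix an integer $\ell_0\ge D+1$. For $\ell\ge\ell_0$ define

$$E_\ell=\int_\Sigma\Big(|y|^2+\sum_{j=0}^\ell\Big[|\tilde\nabla^jy_s|^2+a^{ik}\,\tilde\nabla_i\tilde\nabla^jy\cdot\tilde\nabla_k\tilde\nabla^jy\Big]\Big),\tag{3.1}$$

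and write $E=E_{\ell_0}$. We work on an interval on which $E\le\epsilon^2$, with $\epsilon$ small. Then $E_\ell$ is equivalent to $\|y\|_{\ell+1}^2+\|y_s\|_\ell^2$, the norms $\|y\|_{C^2}$ and $\|y_s\|_{C^1}$ are $O(\epsilon)$, and $\mu\ge3/2$. The constants $C$ and $C_\ell$ below depend only on $\chi_0$, the background and the order.

The field $u=\tilde\nabla^jy$, $j\le\ell$, satisfies

$$u_{ss}-2v^i\tilde\nabla_iu_s-a^{ik}\tilde\nabla_i\tilde\nabla_ku-\frac\mu s\,u_s=R_j+\frac1s[\tilde\nabla^j,\mu]\,y_s .\tag{3.2}$$

The remainder $R_j$ collects $\tilde\nabla^jf$ and the commutators with the principal part, including the curvature of the vector potential. The Moser product and commutator inequalities [15] give $\|R_j\|_0\le C_\ell(1+E_\ell^{1/2})$.

Differentiating $E_\ell$ also produces the total derivative $da^{ik}/ds$. This contains $y_{ss}$, which by Eq. (2.3) equals $\mu y_s/s+O(1)$. Since $a^{ik}$ is even in $y_s$, the coefficient of $y_{ss}$ is $O(|y_s|)$. Therefore

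$$\|da/ds\|_\infty\le C\big(1+\|y_s\|_\infty^2/s\big).$$

We now multiply Eq. (3.2) by $2u_s$, integrate by parts and sum over $j$. With $G_\ell=\sum_j\|[\tilde\nabla^j,\mu]y_s\|_0$, the result is

$$\frac{dE_\ell}{ds}\ge\frac3s\|y_s\|_\ell^2-\frac{C_\ell}s\Big(G_\ell\|y_s\|_\ell+\|y_s\|_\infty^2E_\ell\Big)-C_\ell\big(E_\ell^{1/2}+E_\ell\big).\tag{3.3}$$

The first term is the Hubble friction.

Take first $\ell=\ell_0$. We have $\|\mu-D\|_{\ell_0}\le C\epsilon$, so that $G_{\ell_0}\le C\epsilon\|y_s\|_{\ell_0}$. We also have $\|y_s\|_\infty^2E\le C\epsilon^2\|y_s\|_{\ell_0}^2$. For small $\epsilon$ the friction absorbs every term containing $1/s$, and $dE/ds\ge-CE^{1/2}$. Thus

$$E(s)^{1/2}\le E(s_0)^{1/2}+Cs_0,\qquad s\le s_0 .\tag{3.4}$$

Suppose that the right side is less than $\epsilon$. Then the assumption $E\le\epsilon^2$ can never fail, and the continuation theorem for quasilinear wave equations [15] gives a smooth solution on all of $(0,s_0]$.

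At each point $x$, Eq. (2.3) now implies $\partial_s|y_s|\ge\frac3{2s}|y_s|-C$. Integration gives

$$|y_s(s,x)|\le(s/s_0)^{3/2}|y_s(s_0,x)|+2Cs .\tag{3.5}$$

Hence $y_s=O(s)$, and $y=y_\infty+O(s^2)$ uniformly.

For $\ell>\ell_0$, the commutator inequality and interpolation give, for any $\delta>0$,

$$G_\ell\le C_\ell\big(\|y_s\|_{\ell-1}+(1+E_\ell^{1/2})\|y_s\|_\infty\big)\le\delta\|y_s\|_\ell+C_{\ell,\delta}(1+E_\ell^{1/2})\|y_s\|_\infty .$$

We insert this and Eq. (3.5) in Eq. (3.3), with $\delta$ small. Then $dE_\ell/ds\ge-C'(1+E_\ell)$, where $C'$ may depend on the solution. Every $E_\ell$ is therefore bounded. By interpolation, $y\to y_\infty$ and $y_s\to0$ in $C^\infty$, so the defect freezes.

Finally, let $W$ be any defect which freezes, and take $\chi_0$ to be its limiting shape. Given a small $\epsilon$, choose $s_0$ so that the right side of Eq. (3.4), evaluated on $W$, is less than $\epsilon/2$. The part of $W$ between its initial Cauchy surface and $s=s_0$ is compact. There the normal displacement $\Phi^{(i)}$ of a nearby worldsheet obeys a quasilinear wave system, whose linearization is the system of Ref. [3]. On a compact time interval, solutions of such a system exist for nearby data and depend continuously on them.[15] For a small enough initial perturbation, the right side of Eq. (3.4) is therefore less than $\epsilon$. Since $\epsilon$ and $\ell_0$ were arbitrary, we have proved the following.

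**Theorem 1.** *Let $W$ be a closed defect, of any dimension and codimension, which freezes in a spacetime of the form (2.1). If the initial displacement and its time derivative lie in a sufficiently small $C^\infty$ neighborhood of zero, the exact perturbed solution exists for all future time and also freezes. Its velocity in the Hubble flow is $O(s)$. Its limiting shape tends to that of $W$ in $C^\infty$ as the perturbation tends to zero.*

The equatorial defect is the solution $y=0$, so it is nonlinearly stable. The growth $\Phi\sim e^t$ in Eq. (1.1) reflects the stretching of a comoving displacement which stays small.

A compactly supported perturbation of a flat wall travels only a finite comoving distance, so it may be placed on a torus. The lifespan in the problem of Ref. [8] is therefore infinite for small amplitude. Equation (3.4) also shows that any closed shape freezes if it is released from rest sufficiently late.

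## IV. THE EXACT EQUATIONS FOR A STRING

Theorem 1 does not say how large a perturbation may be. To answer this for strings, we represent de Sitter space as the hyperboloid $X\cdot X=1$ in $\mathbb R^{1,N}$, $N\ge3$.

The initial data are a closed spacelike curve $X(\sigma)$, with arc length $\sigma$ and tangent $e=X'$, and a future unit timelike vector $U(\sigma)$ orthogonal to $X$ and $e$. We decompose

$$e'=-X+\theta U+k,\qquad U'=\theta e+w,\tag{4.1}$$

with $k$ and $w$ orthogonal to $X$, $e$ and $U$. The scalar $\theta$ is the rate at which the string is being stretched.

Put $\partial_\pm=\partial_\tau\pm\partial_\sigma$. In conformal gauge the equation of motion is

$$X_{+-}=-(X_+\cdot X_-)\,X,\qquad X_\tau|_{\tau=0}=U .\tag{4.2}$$

The constraints propagate. Indeed, $X\cdot X-1$ obeys a homogeneous linear wave equation with zero data, and then $\partial_\mp(X_\pm\cdot X_\pm)=0$. We write the induced metric as

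$$e^{2\phi}(-d\tau^2+d\sigma^2),\qquad \rho=e^{-\phi},\qquad X_+\cdot X_-=-2e^{2\phi}.$$

Let $\Omega=\{0\le\tau<\tau_*(\sigma)\}$ be the largest domain of dependence on which the solution is smooth with $X_+\cdot X_-<0$. Either $\tau_*\equiv\infty$, or $\tau_*$ is finite, periodic and Lipschitz with constant one.

The Gauss–Weingarten equations read

$$X_{\pm\pm}=2\phi_\pm X_\pm+2A_\pm,\qquad X_{+-}=2e^{2\phi}X .\tag{4.3}$$

They define the normal vectors $A_\pm$. We set $Q=A_+\cdot A_-$, so that $K_{ab}\cdot K^{ab}=2Q\rho^4$. Comparison with Eq. (4.1) gives

$$\phi=0,\qquad\phi_\tau=\theta,\qquad A_\pm=k\pm w\qquad\text{at }\tau=0.\tag{4.4}$$

The identity $\partial_\mp X_{\pm\pm}=\partial_\pm X_{+-}$ yields $\partial_\mp A_\pm=(e^{2\phi}-\phi_{+-})X_\pm$. Its normal part and its product with $X_\mp$ are the known reduced equations,[10]

$$\tilde\nabla_\mp A_\pm=0,\qquad \phi_{+-}=e^{2\phi}-Qe^{-2\phi},\tag{4.5}$$

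where $\tilde\nabla$ is now the normal connection of the worldsheet. The vector potential rotates $A_\pm$ but preserves their lengths. Thus $|A_\pm|$ depends only on $\sigma\pm\tau$, and $Q$ is bounded by the initial data.

The field $\phi$ diverges when the string reaches infinity, so we pass to variables which stay finite there:

$$Y=\rho X,\qquad S_\pm=\phi_{\pm\pm}-\phi_\pm^2,\qquad C_\pm=\partial_\pm A_\pm .$$

Note that $\partial_\mp A_\pm=Q\rho^2X_\pm$, that $\rho^2X_\pm=\rho Y_\pm-\rho_\pm Y$, and that $Q_\pm=\partial_\pm Q=C_\pm\cdot A_\mp$. Differentiating, and using Eqs. (4.3) and (4.5), we find

$$\rho_\tau=\tfrac12(\rho_++\rho_-),\qquad \partial_\pm\rho_\pm=-S_\pm\rho,\qquad \partial_\mp S_\pm=-Q_\pm\rho^2-4Q\rho\rho_\pm,\tag{4.6}$$

and

$$\begin{aligned}
Y_\tau&=\tfrac12(Y_++Y_-), & \partial_\pm Y_\pm&=-S_\pm Y+2\rho A_\pm,\\
\partial_\mp A_\pm&=Q(\rho Y_\pm-\rho_\pm Y),\quad & \partial_\mp C_\pm&=Q_\pm(\rho Y_\pm-\rho_\pm Y)+2Q\rho^2A_\pm .
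\end{aligned}\tag{4.7}$$

This is a closed system with polynomial right sides. Each unknown is transported along $\partial_\tau$, $\partial_+$ or $\partial_-$.

**Lemma 1.** *If $\tau_*$ is finite and $\rho$ is bounded on $\Omega$, the string freezes.*

*Proof.* We first bound all derivatives. Write $C_\pm=B_\pm+\rho^2|A_\pm|^2X_\mp$, with $B_\pm$ normal. The normal part of the last equation in (4.7) is

$$\tilde\nabla_\mp B_\pm=2\rho^2\big(QA_\pm-|A_\pm|^2A_\mp\big).$$

The metric on the normal bundle is positive definite, so $|B_\pm|$ is bounded. Hence so is $Q_\pm=B_\pm\cdot A_\mp$.

Equations (4.6) are now linear in $(\rho_\pm,S_\pm)$, with bounded coefficients and sources. Gronwall's inequality along the backward characteristics, which stay in $\Omega$, bounds these fields. Equations (4.7) are then linear in $(Y,Y_\pm,A_\pm,C_\pm)$ with bounded coefficients, so these vectors are bounded as well. By induction, each higher $\sigma$ derivative of the unknowns obeys a linear system with bounded coefficients and sources. The $\tau$ derivatives follow from the equations. Since $\Omega$ is a Lipschitz domain, all the unknowns extend smoothly to its closure. There Eq. (4.5) takes the form

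$$\rho_+\rho_--\rho\,\rho_{+-}=1-Q\rho^4 .\tag{4.8}$$

We next show that $\rho=0$ on the curve $\tau=\tau_*$. Let $p$ be a point of this curve. Let $p_0$ be an earliest point of the curve in the closed backward light triangle of $p$. Either $p_0=p$, or the two are joined by a null segment in $\bar\Omega$. The closed backward triangle of $p_0$ lies in $\Omega$, except for its apex.

Suppose that $\rho(p_0)>0$. Then $X=Y/\rho$ has bounded derivatives and a nondegenerate metric near $p_0$. Local existence for Eq. (4.2), started just below $p_0$, continues the solution past $p_0$. This contradicts maximality, so $\rho(p_0)=0$.

Equation (4.8) now gives $\rho_+\rho_-=1$ at $p_0$. Both factors are negative, because $\rho$ is positive below $p_0$. If $p\ne p_0$, then $\rho$ would become negative along the null segment, which is impossible. Thus $p=p_0$ and $\rho(p)=0$. The gradient of $\rho$ is timelike at every such point, so $\tau=\tau_*$ is a smooth spacelike curve.

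It remains to return to spacetime. From $Y\cdot Y=\rho^2$ and $Y_+\cdot Y_-=\rho_+\rho_--2$ we obtain $Y\cdot Y_{+-}=2+\rho\rho_{+-}$. On the boundary, $Y=(Y^0,\vec Y)$ is therefore a nonzero null vector. It has $Y^0>0$, because $X^0$ increases with $\tau$. The coordinates of Eq. (2.1) are

$$s=\frac{\rho}{Y^0+|\vec Y|},\qquad \frac{\vec Y}{|\vec Y|}\in S^{N-1},$$

and they are smooth up to the boundary. The metric induced by $\bar g$ is $(Y^0+|\vec Y|)^{-2}(-d\tau^2+d\sigma^2)$, which is nondegenerate. The worldsheet thus extends to $s=0$ as a smooth timelike immersion. At $s=0$ we have $\bar\gamma^{ab}s_{,a}s_{,b}=-\rho_+\rho_-=-1$, which equals $\bar g^{ss}$. The gradient of $s$ therefore has no normal part, and $\partial_s$ is tangent to the worldsheet there. This gives Eq. (2.2). ∎

## V. THE THRESHOLD

By Lemma 1, what is needed is a lower bound on $\phi$.

**Lemma 2.** *Let $b\ge0$ be continuous, with $Q\le b$. Suppose that $\psi_{+-}\le e^{2\psi}-be^{-2\psi}$, and that $\psi=0$ and $\psi_\tau\le\theta$ at $\tau=0$. Then $\phi\ge\psi$ on every backward light triangle on which both are smooth. If the inequalities on $Q$, $\psi_{+-}$ and $\psi_\tau$ are reversed, then $\phi\le\psi$.*

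*Proof.* The function $x\mapsto e^{2x}-be^{-2x}$ is increasing. Hence $z=\phi-\psi$ satisfies $z_{+-}=cz+J$, with $c$ and $J$ continuous and nonnegative. D'Alembert's formula gives

$$z(\tau,\sigma)=\frac12\int_{\sigma-\tau}^{\sigma+\tau}z_\tau(0,\sigma')\,d\sigma'+\frac12\iint(cz+J),$$

the last integral being over the backward triangle. Iteration of this Volterra equation converges, and every term is nonnegative. For the reversed statement, take $z=\psi-\phi$. ∎

For $\lambda\ge0$, define $\rho_\lambda(\tau)$ by

$$\dot\rho_\lambda=1-\lambda\rho_\lambda^2,\qquad\rho_\lambda(0)=1 .\tag{5.1}$$

The solution exists for all $\tau\ge0$ and obeys $0<\rho_\lambda\le1+\tau$. For $\lambda>0$ it moves monotonically from $1$ toward $\lambda^{-1/2}$. The function $\psi=-\ln\rho_\lambda$ satisfies

$$\ddot\psi=e^{2\psi}-\lambda^2e^{-2\psi},\qquad\psi(0)=0,\qquad\dot\psi(0)=\lambda-1 .\tag{5.2}$$

For $\lambda>0$ this is the conformal factor of a circular string with $\theta=\lambda-1$, $w=0$ and $|k|=\lambda$. Its radius starts at $(2\lambda)^{-1/2}$ and tends to $1/\sqrt2$, the radius of the static ring.[11] We call these strings, possibly multiply covered, the *critical circles*.

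**Theorem 2.** *For a closed string in de Sitter space of any dimension $N\ge3$, set $\kappa_\pm=\max|k\pm w|$ and $\lambda=\sqrt{\kappa_+\kappa_-}$. Suppose that*

$$1+\min\theta\ge\lambda .\tag{5.3}$$

*Then the worldsheet is smooth and timelike for all future time, and $|K_{ab}\cdot K^{ab}|\le2\max(1,\lambda^2)$. Unless it is a critical circle, the string freezes, and $K_{ab}\cdot K^{ab}=O(s^4)$.*

*Proof.* We have $|Q|\le\lambda^2$. Lemma 2, with $b=\lambda^2$ and $\psi=-\ln\rho_\lambda$, gives $\rho\le\rho_\lambda$ on $\Omega$. The curvature bound follows. If $\tau_*$ is finite, then $\rho$ is bounded and Lemma 1 applies. The decay follows because $\rho/s$ is bounded.

Suppose instead that $\tau_*\equiv\infty$. The difference $z=\phi-\psi\ge0$ satisfies $z_{+-}\ge e^{2\psi}(e^{2z}-1)$. By Jensen's inequality, its average $\bar z$ over the string obeys

$$\ddot{\bar z}\ge(1+\tau)^{-2}(e^{2\bar z}-1),\qquad\bar z(0)=0 .\tag{5.4}$$

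If $\bar z$ is ever positive, convexity makes it grow at least linearly. Eventually $\dot{\bar z}>0$ and $\ddot{\bar z}\ge e^{\bar z}$, which forces blow-up at finite $\tau$. This is a contradiction, so $z\equiv0$. It follows that $\theta\equiv\lambda-1$ and $Q\equiv\lambda^2$.

If $\lambda=0$, then $\theta=-1$ and $k=\pm w$. The vector $V=X+U$ is null and future directed. Equation (4.1) gives $(V\mp e)'=\pm V$. Hence $\oint V\,d\sigma=0$, which is impossible because $V^0>0$.

If $\lambda>0$, equality in $Q\le|A_+||A_-|\le\lambda^2$ forces $A_\pm=\kappa_\pm n$, for a single unit normal $n$. By Eq. (4.5), $n$ is parallel. With $\kappa=\frac12(\kappa_++\kappa_-)$ and $\omega=\frac12(\kappa_+-\kappa_-)$, the frame on the initial curve obeys

$$X'=e,\qquad e'=-X+\theta U+\kappa n,\qquad U'=\theta e+\omega n,\qquad n'=-\kappa e+\omega U .\tag{5.5}$$

The constant matrix of this system has determinant $-\omega^2$. If $\omega\ne0$, it has a real nonzero eigenvalue, and the frame cannot be periodic. Thus $\omega=0$, $\kappa=\lambda$ and $e''=-2\lambda e$. The string is a critical circle. ∎

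In three dimensions there is a converse. There $k$ and $w$ are scalar multiples of the single normal.

**Theorem 3.** *Let $N=3$, and suppose that $|k|>|w|$ everywhere on the initial curve. Set $\lambda=\sqrt{\min|k+w|\,\min|k-w|}$. If*

$$1+\max\theta\le\lambda,\tag{5.6}$$

*then either the string is a critical circle, or $K_{ab}K^{ab}$ is unbounded within a bounded region of spacetime.*

*Proof.* The scalars $A_\pm$ have a common sign and depend only on $\sigma\pm\tau$. Hence $Q\ge\lambda^2$. The reversed form of Lemma 2 gives $z=\psi-\phi\ge0$, that is, $\rho\ge\rho_\lambda\ge\min(1,\lambda^{-1/2})$. Moreover $z_{+-}\ge\lambda^2\rho_\lambda^2(e^{2z}-1)$.

If $\tau_*\equiv\infty$, the argument following Eq. (5.4) shows that $z\equiv0$. Then $\theta$ and $A_\pm$ are constant, and Eq. (5.5) again gives a critical circle.

If $\tau_*$ is finite, $\rho$ must be unbounded. Otherwise the proof of Lemma 1 would make it vanish on the boundary, contrary to its lower bound. Hence $K_{ab}K^{ab}=2Q\rho^4$ is unbounded. Finally, $X$ stays bounded, because it solves the linear equation $X_{+-}=2\rho^{-2}X$ with a bounded coefficient for a bounded time. ∎

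This is the de Sitter counterpart of a result of Nguyen and Tian, for whom $|k|>|w|$ alone suffices when the cosmological constant vanishes.[6] It applies to any string lying in a totally geodesic three-dimensional subspace.

Theorem 3 shows that the bound (5.3) is optimal. Take any $\lambda>0$ and any constant $\theta$ with $-1\le\theta<\lambda-1$. Solve Eq. (5.5) with $\omega=0$ and $\kappa=\lambda$. Since $e''=-(1+\lambda^2-\theta^2)e$, with a positive bracket, the solution is a closed circle. It is not critical, so it becomes singular. For no $\lambda>0$, in any dimension, can the required stretching rate be lowered.

The criterion also detects every string which freezes, if one applies it late enough. On the level curves $\rho=\epsilon$ of such a string, the stretching rate is $\sqrt{\rho_+\rho_-}+O(\epsilon)$, which tends to one. The null curvatures of these curves are $O(\epsilon^2)$. Thus *a closed string freezes if and only if Eq. (5.3) holds strictly on some closed spacelike cross-section of its worldsheet.*

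Let us now restore $H$ and consider strings at rest. For these $w=0$, and $k$ is the ordinary curvature vector of the loop in its spatial slice.

On the minimal sphere of de Sitter space, $\theta=0$. The nucleated string of Refs. [1–3] is the case $k=0$. *Every closed curve on this sphere with $|k|\le H$, other than the static ring, freezes in both time directions.* This is the finite-amplitude form of the stability described by Eq. (1.1).

In a spatially flat slice, a comoving loop has $\theta=H$. *It freezes if $|k|\le2H$ everywhere. If it is planar and $|k|\ge2H$ everywhere, it becomes singular. In both statements the only exception is the circle of radius $1/2H$.*

Lemma 2 also tolerates large curvature, provided that it is confined to short arcs. We set $H=1$ again and take a loop at rest on the minimal sphere. Suppose that, for some $0<\alpha<\pi/2$,

$$\int_I|k|\,d\sigma<2\alpha\quad\text{for every interval $I$ of length }\pi/\cos\alpha .\tag{5.7}$$

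Choose a smooth periodic function $\kappa\ge|k|$ obeying the same bound. For $\tau<\pi/(2\cos\alpha)$, put

$$\vartheta=\frac12\int_{\sigma-\tau}^{\sigma+\tau}\kappa,\qquad\psi_1=-\ln\cos(\tau\cos\alpha),\qquad\psi_2=\ln\cos\vartheta .$$

With $b=\kappa(\sigma+\tau)\kappa(\sigma-\tau)\ge Q$, the sum $\psi=\psi_1+\psi_2$ satisfies

$$\psi_{+-}=\cos^2\!\alpha\;e^{2\psi_1}-be^{-2\psi_2}\le e^{2\psi}-be^{-2\psi},$$

because $0\le\vartheta<\alpha$ and $\psi_1\ge0$. Its initial data vanish, so $\phi\ge\psi$. This gives $\rho\le1/\cos\alpha$. Since $\psi$ diverges at $\tau=\pi/(2\cos\alpha)$, the function $\tau_*$ is finite. By Lemma 1 the string freezes, however sharply its corners are rounded. A flat-space condition on the total curvature appears in Ref. [6]. We do not claim that Eq. (5.7) is optimal.

## VI. CONCLUSIONS

We have carried the stability theory of defects in an inflating universe beyond perturbation theory. Every closed defect which freezes is stable under the exact dynamics, whatever its shape, dimension or codimension. The tachyonic mass found in the linear theory signals no nonlinear instability of these defects.

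For strings in de Sitter space, Eq. (1.2) is an explicit and optimal sufficient condition for survival. It involves only the curvature and the stretching rate at one instant. The vector potential, which complicates the linear equations, does not enter it. It can rotate the two null curvatures out of alignment, but it cannot raise their product above the aligned value. For given bounds on the curvatures and the stretching rate, the circular string is therefore the worst case.

Several questions remain. For data satisfying none of our inequalities, the outcome is not decided at the initial instant. For $D\ge3$ the neighborhood in Theorem 1 is not explicit, because the argument of Lemma 2 is special to two dimensions. The sharp threshold uses the exact de Sitter geometry, since on a general background the Codazzi equation acquires a source. Finally, we have neglected reconnection and the gravitational field of the defect.

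## REFERENCES

1. R. Basu, A. H. Guth and A. Vilenkin, *Phys. Rev.* **D44** (1991) 340.
2. J. Garriga and A. Vilenkin, *Phys. Rev.* **D44** (1991) 1007; **D45** (1992) 3469; **D47** (1993) 3265.
3. J. Guven, "Perturbations of a topological defect as a theory of coupled scalar fields in curved space interacting with an external vector potential", gr-qc/9304033.
4. A. L. Larsen and V. P. Frolov, *Nucl. Phys.* **B414** (1994) 129; B. Carter, *Phys. Rev.* **D48** (1993) 4835; R. Capovilla and J. Guven, gr-qc/9411060; R. Capovilla, G. Cruz and E. Y. López, arXiv:2110.14894.
5. S. Brendle, *Comm. Pure Appl. Math.* **55** (2002) 1249; H. Lindblad, *Proc. Amer. Math. Soc.* **132** (2004) 1095; P. Allen, L. Andersson and J. Isenberg, math/0512036.
6. L. Nguyen and G. Tian, arXiv:1201.5183. For higher codimension see R. L. Jerrard, M. Novaga and G. Orlandi, arXiv:1211.3162.
7. O. Müller, math/0210352.
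8. D.-X. Kong and C.-H. Wei, arXiv:1311.3459.
9. W. W.-Y. Wong, arXiv:1404.0223.
10. K. Pohlmeyer, *Commun. Math. Phys.* **46** (1976) 207; H. J. de Vega and N. Sánchez, *Phys. Rev.* **D47** (1993) 3394; A. L. Larsen and N. Sánchez, hep-th/9603049.
11. H. J. de Vega, A. V. Mikhailov and N. Sánchez, hep-th/9209047; H. J. de Vega, A. L. Larsen and N. Sánchez, hep-th/9312115; A. L. Larsen, hep-th/9403193.
12. H. Ringström, *Invent. Math.* **173** (2008) 123; I. Rodnianski and J. Speck, *J. Eur. Math. Soc.* **15** (2013) 2369.
13. H. Friedrich, *Commun. Math. Phys.* **107** (1986) 587.
14. L. A. Caffarelli and A. Friedman, *Trans. Amer. Math. Soc.* **297** (1986) 223. For an exponential nonlinearity see A. Azaiez, N. Masmoudi and H. Zaag, arXiv:1601.04007.
15. M. E. Taylor, *Partial Differential Equations III* (Springer, New York), Chapters 13 and 16; T. J. R. Hughes, T. Kato and J. E. Marsden, *Arch. Rational Mech. Anal.* **63** (1977) 273. The geometric Cauchy problem for membranes is treated by O. Milbredt, arXiv:0807.3465.
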